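\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ma}{\operatorname{ma}}
\newcommand{\mm}{\operatorname{m}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\grte}{{\mathfrak{grt}}_{\rm ell}}
\newcommand{\dse}{{\mathfrak{ds}}_{\rm ell}}
\newcommand{\re}{{\mathfrak r}_{\rm ell}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The harmonic product on the configuration space of an\\
elliptic curve and the elliptic double shuffle relations}
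\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\insert\footins{\footnotesize 2020 {\it Mathematics Subject Classification.}
Primary 11M32; Secondary 17B01, 20F36, 32G34.}

\begin{abstract}
In this article, we prove that the defining equations of Enriquez's elliptic
Grothendieck-Teichm\"uller Lie algebra imply the elliptic double shuffle
relations, as conjectured by Schneps. We also obtain double shuffle relations
for every elliptic associator, with no reduction modulo $2\pi i$. Both results
come from comparing two decompositions of the Lie algebra of three points on an
elliptic curve. The one equation needed for this comparison turns out to imply
all the other defining equations of the Lie algebra, including Drinfel'd's
pentagon.
\end{abstract}

\section{Introduction}

An elliptic associator, in the sense of Enriquez \cite{E}, is a Drinfel'd
associator together with two series attached to the two cycles of an elliptic
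curve. The basic example is the monodromy of the
Knizhnik-Zamolodchikov-Bernard (KZB) equation \cite{CEE}, whose coefficients are
the elliptic multiple zeta values. The infinitesimal symmetries of elliptic
associators form the elliptic Grothendieck-Teichm\"uller Lie algebra $\grte$.
Schneps \cite{S} introduced a second Lie algebra $\dse$, which is defined by two
families of shuffle relations.

In genus zero the associator relations imply the double shuffle relations
(Furusho \cite{F2}; see also Deligne-Terasoma \cite{DT}, and
Furusho-Hirose-Komiyama \cite{FHK} for a version in mould theory). We aim at the
same implication in genus one, that is, at the map $\grte\to\dse$ conjectured in
\cite{S}. This map was known to exist on two subalgebras. Brown \cite{B} treated
the one generated by the derivations attached to Eisenstein series, and Schneps
\cite{S} treated the image of Enriquez's section $\grt_1\to\grte$. The general
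case would follow from Enriquez's conjecture on the generators of the kernel
$\re$ of $\grte\to\grt_1$. To our knowledge that conjecture is open. The recent
proofs of the Deligne-Drinfel'd conjecture \cite{O,W,H} determine the quotient
$\grt_1$, but not this kernel. At the level of groups, Lochak-Matthes-Schneps
\cite{LMS} found double shuffle relations for the KZB associator modulo $2\pi i$.

Here we prove Schneps's conjecture, without any knowledge of generators of $\re$.
We then prove double shuffle relations for an arbitrary elliptic associator, in
which the even zeta values are kept.

Our method is taken from Oi-Ueno \cite{OU}. They decompose the braid Lie algebra
of ${\mathcal M}_{0,5}$ along two fibrations, and obtain the harmonic product by
comparing the two decompositions. Three points on an elliptic curve, taken up to
translation, also have two fibrations. We show that the top depth part of the
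differential equations of \cite{OU} for multiple polylogarithms of two variables
defines a representation of the elliptic braid Lie algebra over a field of
functions. Half of the harmonic product can be evaluated in the first
decomposition and the other half in the second. One equation of $\grte$ joins the
two evaluations. The idea of pairing an associator equation with polylogarithms
of two variables is Furusho's \cite{F2}, and the division by $\ad(x)$ which we
use is familiar from \cite{B,S}.

The same equation is strong enough to define $\grte$ by itself. Thus the theorem
of Furusho \cite{F1} that the pentagon implies the hexagons has a counterpart in
genus one as well. We do not prove the opposite inclusion $\dse\subset\grte$.\\

The sections are arranged in the following way. Section~\ref{sec:pre} recalls
moulds and $\dse$. In Sections~\ref{sec:braid} and~\ref{sec:grt} we recall the
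elliptic braid Lie algebra, its decompositions, $\grte$ and elliptic associators.

Section~\ref{sec:rep} gives a way of constructing representations, and
Section~\ref{sec:module} applies it to multiple polylogarithms. The harmonic
product is established in Section~\ref{sec:HP} (Proposition~\ref{prop:HP}).

In Section~\ref{sec:Lie} we prove Schneps's conjecture (Theorem~\ref{thm:Lie}),
and in Section~\ref{sec:group} we treat elliptic associators
(Theorem~\ref{thm:group}). Finally, Section~\ref{sec:one} reduces the definition
of $\grte$ to one equation (Theorem~\ref{thm:one}).

\section{Preliminary}\label{sec:pre}

Let $\bk$ be a field of characteristic zero. Graded Lie algebras and their
enveloping algebras are completed by degree. We write $\fL$ for the free Lie
algebra on $x,y$, and $(w|m)$ for the coefficient of a word $m$ in a series $w$.

For a sequence $a=(a_1,\ldots,a_p)$ we put $a_{>i}=(a_{i+1},\ldots,a_p)$ and
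$\dot a=a_{>1}$. The set of shuffles of two sequences of variables $a,b$ is
denoted by $\Sh(a,b)$.

A mould (\'Ecalle \cite{Ec}) is a family $M=(M(u_1,\ldots,u_r))_{r\ge0}$, where
$M(u_1,\ldots,u_r)$ lies in the fraction field of $\bk[[u_1,\ldots,u_r]]$. The
number $r$ is the depth. Moulds are multiplied by
\begin{equation*}
(MN)(u_1,\ldots,u_r)=\sum_{i=0}^rM(u_1,\ldots,u_i)N(u_{i+1},\ldots,u_r).
\end{equation*}
A mould with values $M_r\in\bk$ is called constant, and is identified with the
series $\sum M_rX^r$. Put $M(a\sh b)=\sum_{c\in\Sh(a,b)}M(c)$. Cutting a shuffle
into two pieces gives
\begin{equation}\label{shuffle_product}
(MN)(a\sh b)=\sum_{a=a'a'',\;b=b'b''}M(a'\sh b')\,N(a''\sh b'').
\end{equation}
We call $M$ alternal if $M(\emptyset)=0$ and $M(a\sh b)=0$ for all non-empty
$a,b$. We call it symmetral if $M(\emptyset)=1$ and $M(a\sh b)=M(a)M(b)$ for all
$a,b$. We also set
\begin{equation}\label{swap}
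M^\sharp(c_1,\ldots,c_r)=M(c_1-c_2,\ldots,c_{r-1}-c_r,c_r).
\end{equation}
This is \'Ecalle's swap, except that he lists the arguments of $M$ in the
opposite order. For an alternal $M$ the difference is the sign $(-1)^{r-1}$,
which plays no role below.

The elements $C_k=\ad(x)^k(y)$ $(k\ge0)$ freely generate a closed subalgebra of
$\bk\langle\!\langle x,y\rangle\!\rangle$. It contains every Lie series and every
grouplike series $w$ with $(w|x)=0$. On this subalgebra we define two algebra
homomorphisms to moulds by
\begin{equation*}
\ma(C_{k_1}\cdots C_{k_r})=u_1^{k_1}\cdots u_r^{k_r},\qquad
\mm(w)(u_1,\ldots,u_r)=(-1)^r\frac{\ma(w)(u_1,\ldots,u_r)}{u_1\cdots u_r}.
\end{equation*}
Since the $C_k$ are primitive, both send Lie series to alternal moulds and
grouplike series to symmetral moulds.

For $\alpha\in\fL$ with $(\alpha|x)=0$, consider the alternal mould
\begin{equation}\label{mouldA}
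A_\alpha(u_1,\ldots,u_r)
=\frac{\ma(\alpha)(u_1,\ldots,u_r)}{u_1\cdots u_r\,(u_1+\cdots+u_r)}.
\end{equation}
The elliptic double shuffle Lie algebra $\dse$ (Schneps \cite{S}) consists of
those $\alpha$ for which $A_\alpha$ is even in depth one, and $A_\alpha^\sharp$
becomes alternal after adding a constant mould. Its bracket is obtained by
regarding $\alpha$ as the value at $x$ of a derivation of $\fL$ which kills
$[x,y]$.

\section{The elliptic braid Lie algebra and its decomposition}\label{sec:braid}

The reduced elliptic braid Lie algebra $\ft_n$ (\cite{Bez,CEE}) has generators
$x_i,y_i$ and $t_{ij}=t_{ji}$ $(1\le i,j\le n,\ i\ne j)$. For distinct $i,j,k$
the relations are
\begin{equation}\label{relations}
\begin{cases}
\sum_ix_i=\sum_iy_i=0,\qquad &[x_i,x_j]=[y_i,y_j]=0,\\
[x_i,y_j]=t_{ij},&[x_k,t_{ij}]=[y_k,t_{ij}]=0.
\end{cases}
\end{equation}
They are homogeneous in the $x$'s and in the $y$'s separately, with $t_{ij}$ of
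bidegree $(1,1)$. They imply $[x_i,y_i]=-\sum_jt_{ij}$ and
$[x_i+x_j,t_{ij}]=0$. They also imply the relations
\begin{equation*}
[t_{ij},t_{ik}+t_{jk}]=0,\qquad [t_{ij},t_{kl}]=0
\end{equation*}
which define the infinitesimal pure braid Lie algebra $\fp_n$. We identify
$\ft_2$ with $\fL$ by $x=x_1$, $y=y_1$. The symmetric group acts on the indices.
The group ${\rm SL}_2$ acts on all pairs $(x_i,y_i)$ simultaneously and fixes the
$t_{ij}$.

For sets of indices and series $w(x,y)$, $\psi(X,Y)$ we write
\begin{gather*}
x_I=\sum_{i\in I}x_i,\qquad y_I=\sum_{i\in I}y_i,\qquad
t_{I,J}=\sum_{i\in I,\,j\in J}t_{ij},\\
w^I=w(x_I,y_I),\qquad \psi^{I,J,K}=\psi(t_{I,J},t_{J,K}).
\end{gather*}
For example, $w^1=w(x_1,y_1)$ and $w^{12}=w(x_1+x_2,y_1+y_2)$. A partition
$(I,J,K)$ of $\{1,\ldots,n\}$ gives a homomorphism $\ft_3\to\ft_n$ which replaces
the indices $1,2,3$ by $I,J,K$.

Forgetting the $i$-th point gives a homomorphism $\ft_n\to\ft_{n-1}$ which kills
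$x_i$, $y_i$ and the $t_{ij}$. Let $\fn_i$ be its kernel. The following is known
(Bezrukavnikov \cite{Bez}, Nakamura-Takao-Ueno \cite{NTU}).

\begin{prop}\label{prop:fiber}
The ideal $\fn_i$ is generated as a Lie algebra by $x_i$, $y_i$, $t_{ij}$
$(j\ne i)$, subject only to $[x_i,y_i]=-\sum_jt_{ij}$. Hence it is free on $x_i$,
$y_i$ and all but one of the $t_{ij}$.
\end{prop}

In particular $\ft_3$ has the two decompositions
\begin{equation}\label{decomposition}
\ft_3=\fn_1\oplus\fL(x_3,y_3)=\fn_3\oplus\fL(x_1,y_1),
\end{equation}
where $\fL(x_i,y_i)$ is the subalgebra generated by $x_i,y_i$.

\begin{cor}\label{cor:free}
The centralizer of $x_i$ in $\fn_i$ is $\bk x_i$. The elements
$\ad(x_i)^k(t_{ij})$ $(k\ge0,\ j\ne i)$ freely generate a subalgebra of the
enveloping algebra of $\ft_n$.
\end{cor}

\begin{proof}
The first claim holds for any free generator of a free Lie algebra. Let
$t_{ij_0}$ be the omitted generator. By Lazard elimination, the elements
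$\ad(x_i)^k(y_i)$ and $\ad(x_i)^k(t_{ij})$ with $j\ne j_0$ are free. The relation
of Proposition~\ref{prop:fiber} allows us to replace each $\ad(x_i)^{k+1}(y_i)$
in this family by $\ad(x_i)^k(t_{ij_0})$.
\end{proof}

\section{The elliptic Grothendieck-Teichm\"uller Lie algebra and elliptic
associators}\label{sec:grt}

The Lie algebra $\grt_1$ (Drinfel'd \cite{D}) consists of the Lie series
$\psi(X,Y)$ of order at least $3$ which satisfy the antisymmetry relation, the
hexagon relation and the pentagon relation
\begin{equation}\label{pentagon}
\psi^{1,2,34}+\psi^{12,3,4}=\psi^{2,3,4}+\psi^{1,23,4}+\psi^{1,2,3}
\qquad\text{in }\fp_4.
\end{equation}

For $\psi\in\grt_1$ and $\alpha,\beta\in\fL$, put in $\ft_3$
\begin{align*}
\delta x_1&=\alpha^1+[x_1,\psi^{1,2,3}],&
\delta x_2&=\alpha^2+[x_2,\psi^{2,1,3}],& \delta x_3&=\alpha^3,\\
\delta y_1&=\beta^1+[y_1,\psi^{1,2,3}],&
\delta y_2&=\beta^2+[y_2,\psi^{2,1,3}],& \delta y_3&=\beta^3.
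\end{align*}
The Lie algebra $\grte$ (Enriquez \cite{E}) is the space of triples
$(\psi,\alpha,\beta)$ which satisfy the five equations
\begin{equation}\label{five}
\begin{cases}
\delta x_1+\delta x_2+\delta x_3=0,\qquad
&\delta y_1+\delta y_2+\delta y_3=0,\\
[\delta x_1,x_3]+[x_1,\delta x_3]=0,
&[\delta y_1,y_3]+[y_1,\delta y_3]=0,\\
[\delta x_1,y_2]+[x_1,\delta y_2]=0.
\end{cases}
\end{equation}
Such a triple acts on $\fL$ by the derivation $x\mapsto\alpha$, $y\mapsto\beta$,
which kills $[x,y]$. Enriquez proved that the projection $\grte\to\grt_1$ is
surjective. Its kernel is denoted by $\re$.

Our starting point is the third equation of \eqref{five}, namely
\begin{equation}\label{E}
[x_1,\alpha^3]-[x_3,\alpha^1]=[x_1,[x_3,\psi^{1,2,3}]].
\end{equation}

\begin{lem}\label{lem:odd}
Suppose that $\alpha\in\fL$ and a Lie series $\psi$ satisfy \eqref{E}. Then
$\alpha$ has only terms of odd degree, and
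\begin{equation}\label{E'}
[x_1,\alpha^{12}]-[x_1+x_2,\alpha^1]=[x_1,[x_1+x_2,\psi^{1,2,3}]].
\end{equation}
\end{lem}

\begin{proof}
Forgetting the second point in \eqref{E} gives
$[x,\alpha(-x,-y)+\alpha(x,y)]=0$. So the even part of $\alpha$ commutes with $x$
and must vanish. It follows that $\alpha^3=-\alpha^{12}$. Together with
$x_3=-(x_1+x_2)$ this turns \eqref{E} into \eqref{E'}.
\end{proof}

An elliptic associator is a quadruple $(\mu,\Phi,A_+,A_-)$. Here $(\mu,\Phi)$ is
a Drinfel'd associator, and $A_\pm$ are grouplike series in $x,y$. Its equations
yield a representation of the reduced braid group of the torus on three strands
(\cite{CEE,E}). We need only one braid relation: moving the first point around a
cycle commutes with moving the first two points together around the same cycle.
For $B=A_+$ and for $B=A_-$, it says that
\begin{equation}\label{G}
(\Phi^{1,2,3})^{-1}B^1\,\Phi^{1,2,3}\quad\text{commutes with}\quad B^{12}.
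\end{equation}
We shall assume that $\lambda=(B|x)\ne0$. For the KZB associator, the series
attached to the period $\tau$ has $\lambda=2\pi i$. Any $B$ with a non-zero
linear term can be brought to this case by the action of ${\rm SL}_2$.

\section{Representations of the elliptic braid Lie algebra}\label{sec:rep}

All operators act on row vectors from the right, so that $s(gh)=(sg)h$. If $X$ is
diagonal, then $\ad(X)$ multiplies the $(s,s')$ entry of a matrix by
$X_s-X_{s'}$.

Let $X_1,X_2,X_3$ be diagonal matrices with sum zero over an extension field of
$\bk$. Let $T_{12},T_{13},T_{23}$ be matrices such that, for
$\{i,j,k\}=\{1,2,3\}$ and with $T_{ji}=T_{ij}$,
\begin{equation}\label{hyp}
[X_k,T_{ij}]=0,\qquad [T_{ij},T_{ik}+T_{jk}]=0.
\end{equation}
Write $T_{ij}=\sum_uT_{ij}^u$, where $\ad(X_i)$ acts on $T_{ij}^u$ by $u$. Then
$\ad(X_j)$ acts on it by $-u$.

\begin{prop}\label{prop:rep}
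Assume that $T_{ij}^0=0$ for all $i\ne j$, and put
$Y_{ij}=\sum_uu^{-1}T_{ij}^u$. Then
\begin{equation*}
x_i\mapsto X_i,\qquad y_j\mapsto\sum_{i\ne j}Y_{ij},\qquad t_{ij}\mapsto T_{ij}
\end{equation*}
satisfies the relations \eqref{relations} of $\ft_3$.
\end{prop}

\begin{proof}
We have $Y_{ji}=-Y_{ij}$, $[X_i,Y_{ij}]=T_{ij}$ and $[X_k,Y_{ij}]=0$. This gives
$\sum y_j=0$ and $[x_i,y_j]=t_{ij}$. By symmetry it remains to check that
$[t_{12},y_3]$ and $[y_1,y_3]$ act by zero, that is,
\begin{equation}\label{CYBE}
[T_{12},Y_{13}+Y_{23}]=0,\qquad
[Y_{12},Y_{13}]+[Y_{12},Y_{23}]+[Y_{13},Y_{23}]=0.
\end{equation}

Consider the component on which $(\ad X_1,\ad X_2,\ad X_3)$ acts by
$(u+v,-u,-v)$. The components of $[T_{12},T_{13}]$, $[T_{12},T_{23}]$ and
$[T_{13},T_{23}]$ are
\begin{equation*}
R_1=[T_{12}^u,T_{13}^v],\qquad R_2=[T_{12}^{u+v},T_{23}^v],\qquad
R_3=[T_{13}^{u+v},T_{23}^{-u}].
\end{equation*}
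By \eqref{hyp} we have $R_1=-R_2=R_3$. If $uv(u+v)=0$, one of the three vanishes
by assumption, and so all do. Otherwise the components of the left hand sides of
\eqref{CYBE} are
\begin{equation*}
\frac{R_1+R_2}{v}=0,\qquad
\Big(\frac1{uv}-\frac1{(u+v)v}-\frac1{(u+v)u}\Big)R_1=0.\qedhere
\end{equation*}
\end{proof}

\section{The module of multiple polylogarithms of two variables}\label{sec:module}

Fix a finite set of variables, and let $K$ be the fraction field of the ring of
power series in them over $\bk$. Below, $c=(c_1,\ldots,c_r)$ runs over the
sequences of distinct variables from this set. We put $c_{r+1}=0$, and we write
$c^{(i)}$ for $c$ with $c_i$ deleted.

Let $V$ be the $K$-vector space with the basis $e_j(c)$, $e'_j(c)$
$(0\le j\le r)$, where we identify $e'_0(c)=e_0(c)$. Put $\vac=e_0(\emptyset)$.
We define diagonal operators $Z_1,Z_2$ by
\begin{equation*}
e_j(c)Z_1=c_1\,e_j(c),\qquad e_j(c)Z_2=c_{j+1}\,e_j(c).
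\end{equation*}
We define $T_{12},T_{13},T_{23}$ by
\begin{equation}\label{action}
\begin{aligned}
e_j(c)T_{12}&=e_{j-1}(c^{(1)})&&(j\ge1),\\
e_0(c)T_{13}&=e_0(c^{(1)})&&(r\ge1),\\
e_j(c)T_{23}&=e_j(c^{(j+1)})-e_{j-1}(c^{(j+1)})\qquad&&(1\le j<r),
\end{aligned}
\end{equation}
and by $e_j(c)T_{kl}=0$ in all other cases. The action on $e'_j(c)$ is obtained
through the exchange
\begin{equation}\label{mirror}
e\leftrightarrow e',\qquad Z_1\leftrightarrow Z_2,\qquad
T_{12}\leftrightarrow T_{23},
\end{equation}
which fixes $T_{13}$. The two definitions agree for $j=0$. Finally we set
$X_1=Z_1$, $X_2=Z_2-Z_1$ and $X_3=-Z_2$.

The vector $e_j(c)$ stands for the generating series of the functions
$\Li_{k_1,\ldots,k_r}(j,r-j;z_1,z_2)$ of \cite{OU}, and $e'_j(c)$ for the same
series with $z_1$ and $z_2$ exchanged. The formulas \eqref{action} are the
differential equations of these functions, without the term in which $dz_2/z_2$
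lowers the depth. We use this only as motivation.

\begin{prop}\label{prop:module}
These operators satisfy the assumptions of Proposition~\ref{prop:rep}. Hence $V$
is a representation of $\ft_3$.
\end{prop}

\begin{proof}
The assumptions are invariant under \eqref{mirror}, so we test them on $e_j(c)$.
By \eqref{action}, $T_{12}$ preserves the eigenvalue of $Z_2$ and changes that of
$Z_1$. Likewise $T_{23}$ preserves the eigenvalue of $Z_1$ and changes that of
$Z_2$, and $T_{13}$ changes both by the same non-zero amount. This proves
$[X_k,T_{ij}]=0$ and $T_{ij}^0=0$.

It remains to check $[T_{12},T_{13}+T_{23}]=0$ and $[T_{23},T_{12}+T_{13}]=0$,
because the third relation follows from these. If $j=0$ or $j=r$, every product
occurring in them kills $e_j(c)$. Otherwise let $\bar c$ be $c$ with $c_1$ and
$c_{j+1}$ deleted.

For $2\le j<r$, the products involving $T_{13}$ kill $e_j(c)$, and
\begin{equation*}
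e_j(c)T_{12}T_{23}=e_{j-1}(\bar c)-e_{j-2}(\bar c)=e_j(c)T_{23}T_{12}.
\end{equation*}
For $j=1<r$, we have
\begin{gather*}
e_1(c)T_{12}(T_{13}+T_{23})=e_0(\bar c)=e_1(c)(T_{13}+T_{23})T_{12},\\
e_1(c)T_{23}(T_{12}+T_{13})=e_0(\bar c)-e_0(\bar c)=0
=e_1(c)(T_{12}+T_{13})T_{23}.\qedhere
\end{gather*}
\end{proof}

Each $y_i$ shortens the sequence $c$ by one. So an element of bidegree $(d,l)$ of
the enveloping algebra acts by zero when $l$ is large. Otherwise its entries are
homogeneous of degree $d-l$, with a denominator independent of $d$. Therefore
formal series also act on $V$.

The vectors $e_j(c)$ are adapted to the first decomposition in
\eqref{decomposition}, and the vectors $e'_j(c)$ to the second, in the following
sense.

\begin{lem}\label{lem:evaluation}
Put $u_i=c_i-c_{i+1}$. For a series $w$ in the $C_k$, we have
\begin{align*}
e_j(c)\,w^1&=\sum_{i=0}^r\mm(w)(u_1,\ldots,u_i)\;e_{\max(j-i,0)}(c_{>i}),\\
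e'_j(c)\,w^{12}&=\sum_{i=0}^r\mm(w)(u_1,\ldots,u_i)\;e'_{\max(j-i,0)}(c_{>i}).
\end{align*}
\end{lem}

\begin{proof}
For $r\ge1$, the operator $T_{12}+T_{13}$ sends $e_j(c)$ to
$e_{\max(j-1,0)}(\dot c)$, and $\ad(Z_1)$ multiplies this entry by $u_1$. Since
$y_1=-(Y_{12}+Y_{13})$, we get
\begin{equation*}
e_j(c)\,\ad(x_1)^k(y_1)=-u_1^{k-1}\,e_{\max(j-1,0)}(\dot c).
\end{equation*}
The first formula follows by iteration. Next, $x_1+x_2$ acts by $Z_2$, and
$y_1+y_2=-(Y_{13}+Y_{23})$ is obtained by dividing the entries of
$-(T_{13}+T_{23})$ by the eigenvalues of $\ad(Z_2)$. So the second formula is the
image of the first under \eqref{mirror}.
\end{proof}

\section{The harmonic product}\label{sec:HP}

Let $a=(a_1,\ldots,a_p)$ and $b=(b_1,\ldots,b_q)$ have no variable in common. Let
$\Sh'(a,b)$ be the set of shuffles which begin with $b_1$ (it is empty if
$b=\emptyset$), and let $\Sh''(a,b)$ be its complement in $\Sh(a,b)$. For a
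shuffle $c$, let $j(c)$ be the length of the longest initial segment taken from
$a$. Define $j'(c)$ in the same way with $b$. We put
\begin{align*}
h(a,b)&=\sum_{c\in\Sh''(a,b)}e_{j(c)}(c),&
h'(a,b)&=\sum_{c\in\Sh'(a,b)}e'_{j'(c)}(c),\\
d(a,b)&=\sum_{c\in\Sh''(a,b)}e_0(c),&
d'(a,b)&=\sum_{c\in\Sh'(a,b)}e_0(c).
\end{align*}
Both $h(a,b)$ and $h'(a,b)$ have the eigenvalues $(a_1,b_1)$ for $(Z_1,Z_2)$,
where the first letter of the empty sequence is read as $0$. Both are killed by
$T_{13}$.

\begin{lem}\label{lem:half}
If $a\ne\emptyset$, then
\begin{equation}\label{half12}
h(a,b)T_{12}=h(\dot a,b)+d'(\dot a,b),\qquad
h'(a,b)T_{12}=h'(\dot a,b)-d'(\dot a,b).
\end{equation}
If $b\ne\emptyset$, then
\begin{equation}\label{half23}
h(a,b)T_{23}=h(a,\dot b)-d(a,\dot b),\qquad
h'(a,b)T_{23}=h'(a,\dot b)+d(a,\dot b).
\end{equation}
If $a=\emptyset$, then $T_{12}$ kills $h(a,b)$ and $h'(a,b)$. If $b=\emptyset$,
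then $T_{23}$ kills them.
\end{lem}

\begin{proof}
When $a$ or $b$ is empty there is only one shuffle, and the claims are read off
from \eqref{action}. Suppose that both are non-empty.

The operator $T_{12}$ deletes the first letter $a_1$ of $c\in\Sh''(a,b)$ and
lowers $j(c)$ by one. If $\dot c$ begins with $b_1$, then $j(c)=1$ and we obtain
a term of $d'(\dot a,b)$. Otherwise we obtain a term of $h(\dot a,b)$. This is
the first formula of \eqref{half12}.

The operator $T_{23}$ deletes the letter $c_{j(c)+1}=b_1$. A given
$\tilde c\in\Sh''(a,\dot b)$ arises once for each value
$j(c)=1,\ldots,j(\tilde c)$. Its total contribution is
\begin{equation*}
\sum_{j=1}^{j(\tilde c)}\big(e_j(\tilde c)-e_{j-1}(\tilde c)\big)
=e_{j(\tilde c)}(\tilde c)-e_0(\tilde c).
\end{equation*}
This is the first formula of \eqref{half23}. The formulas for $h'$ follow by
\eqref{mirror} and the exchange of $a$ and $b$.
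\end{proof}

Adding the two halves, we obtain the following.

\begin{prop}[The harmonic product]\label{prop:HP}
Put $\pi(a,b)=h(a,b)+h'(a,b)$. Then $\pi(\emptyset,\emptyset)=\vac$, and
\begin{equation*}
\pi(a,b)T_{12}=\pi(\dot a,b),\qquad \pi(a,b)T_{23}=\pi(a,\dot b),\qquad
\pi(a,b)T_{13}=0,
\end{equation*}
where deleting a letter from the empty sequence gives zero. Consequently, for a
series $w$ in the $C_k$ and with $a_{p+1}=0$,
\begin{equation}\label{pi_action}
\pi(a,b)\,w^1=\sum_{i=0}^p\mm(w)(a_1-a_2,\ldots,a_i-a_{i+1})\;\pi(a_{>i},b).
\end{equation}
\end{prop}

\begin{proof}
The first formulas follow from Lemma~\ref{lem:half}. Since $\pi(a,b)$ is an
eigenvector of $Z_1$ with the eigenvalue $a_1$, the proof of
Lemma~\ref{lem:evaluation} then gives \eqref{pi_action}.
\end{proof}

We also need the action of words on one half alone.

\begin{cor}\label{cor:word}
Let $w$ be a non-empty word with $i$ letters $t_{12}$ and $k$ letters $t_{23}$.
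If $i>p$ or $k>q$, then $h'(a,b)w=0$. Otherwise
\begin{equation*}
h'(a,b)\,w=
\begin{cases}
h'(a_{>i},b_{>k})-d'(a_{>i},b_{>k})&(w\text{ ends with }t_{12}),\\
h'(a_{>i},b_{>k})+d(a_{>i},b_{>k})&(w\text{ ends with }t_{23}).
\end{cases}
\end{equation*}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:half} repeatedly. The terms $d$ and $d'$ created at one step
disappear at the next, because $T_{12}$ and $T_{23}$ kill every $e_0(c)$.
\end{proof}

\section{The double shuffle relations for the elliptic
Grothendieck-Teichm\"uller Lie algebra}\label{sec:Lie}

We can now prove Schneps's conjecture.

\begin{thm}\label{thm:Lie}
Let $\alpha\in\fL$ with $(\alpha|x)=0$, and let $\psi$ be a Lie series satisfying
\eqref{E}. Let $\kappa$ be the constant mould with $\kappa_0=\kappa_1=0$ and
\begin{equation*}
\kappa_r=\frac{(-1)^r}{r}\,(\psi|X^{r-1}Y)\qquad(r\ge2).
\end{equation*}
Then $A_\alpha$ is even in depth one, and $A_\alpha^\sharp-\kappa$ is alternal.

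In particular, $\alpha\in\dse$ for every $(\psi,\alpha,\beta)\in\grte$ with
$(\alpha|x)=0$. For the elements of $\re$ no constant correction is needed.
\end{thm}

The condition $(\alpha|x)=0$ only excludes the diagonal element of
${\mathfrak{sl}}_2\subset\re$, to which no mould is attached.

\begin{proof}
By Lemma~\ref{lem:odd}, $\alpha$ involves $C_k$ in depth one only for even $k$.
Hence $A_\alpha$ is even in depth one.

Write $A=A_\alpha$. For $s\in V$, let $\langle s,g\rangle$ be the coefficient of
$\vac$ in $sg$. Since $u_1+\cdots+u_r=c_1$, Lemma~\ref{lem:evaluation} and
\eqref{mouldA} give
\begin{equation}\label{two_values}
\langle e_j(c),\alpha^1\rangle=\langle e'_j(c),\alpha^{12}\rangle
=(-1)^rc_1A^\sharp(c).
\end{equation}

Let $a,b$ be non-empty, of lengths $p,q$ with $p+q=r$. We abbreviate $h=h(a,b)$
and $h'=h'(a,b)$. The first half is evaluated directly by \eqref{two_values}:
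\begin{equation}\label{first_half}
\frac{\langle h,\alpha^1\rangle}{a_1}=(-1)^r\sum_{c\in\Sh''(a,b)}A^\sharp(c).
\end{equation}
For the second half we pass to the other decomposition by \eqref{E'}. The
eigenvalues of $(Z_1,Z_2)$ are $(a_1,b_1)$ on $h'$ and $(0,0)$ on $\vac$. So
\eqref{E'} gives
\begin{equation*}
a_1\langle h',\alpha^{12}\rangle-b_1\langle h',\alpha^1\rangle
=a_1b_1\langle h',\psi^{1,2,3}\rangle .
\end{equation*}
Together with \eqref{two_values}, this shows that
\begin{equation}\label{second_half}
\frac{\langle h',\alpha^1\rangle}{a_1}
=(-1)^r\sum_{c\in\Sh'(a,b)}A^\sharp(c)-\langle h',\psi^{1,2,3}\rangle.
\end{equation}
On the other hand $\langle h+h',\alpha^1\rangle=0$ by \eqref{pi_action}, because
$\alpha^1$ does not shorten $b$. Adding \eqref{first_half} and
\eqref{second_half}, we obtain
\begin{equation}\label{constant}
A^\sharp(a\sh b)=(-1)^r\langle h'(a,b),\psi^{1,2,3}\rangle .
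\end{equation}

By Corollary~\ref{cor:word}, the right hand side is an element
$\kappa_{p,q}\in\bk$ which depends only on $p$ and $q$. Moreover
$\kappa_{r-1,1}=(-1)^r(\psi|X^{r-1}Y)=r\kappa_r$. Now sum \eqref{constant} over
all orderings of $a$ and all orderings of $b$. The left hand side becomes the sum
of $A^\sharp$ over all orderings of the $r$ variables, which does not depend on
$p$. Hence $p!\,q!\,\kappa_{p,q}=r!\,\kappa_r$, and
\begin{equation*}
A^\sharp(a\sh b)=\binom rp\kappa_r=\kappa(a\sh b).
\end{equation*}
This says that $A^\sharp-\kappa$ is alternal.
\end{proof}

The map $(\psi,\alpha,\beta)\mapsto\alpha$ respects the brackets, since both are
given by the commutator of derivations of $\fL$. Raphael-Schneps \cite{RS}
embedded $\dse$ in the elliptic Kashiwara-Vergne Lie algebra. So the three
elliptic Lie algebras form the same chain as their genus zero counterparts.

\section{The double shuffle relations for elliptic associators}\label{sec:group}

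Let $B$ be a grouplike series in $x,y$ with $\lambda=(B|x)\ne0$, and put
$M=\mm(Be^{-\lambda x})$. We define a mould $G$ by $G(\emptyset)=1$ and
\begin{equation}\label{defG}
G(u_1,\ldots,u_r)=\sum_{i=0}^rM(u_1,\ldots,u_i)\,
e^{\lambda(u_{i+1}+\cdots+u_r)}\,G(u_{i+1},\ldots,u_r).
\end{equation}
The term $i=0$ is $e^{\lambda(u_1+\cdots+u_r)}G(u_1,\ldots,u_r)$, so
\eqref{defG} determines $G$ recursively. Conversely, $G$ and $\lambda$ determine
$B$. One may think of $G$ as a series with poles which conjugates $B$ to
$e^{\lambda x}$.

\begin{thm}[The double shuffle relations for elliptic associators]
\label{thm:group}
Let $\Phi(X,Y)$ be a grouplike series without linear terms, and suppose that
$\Phi$ and $B$ satisfy \eqref{G}. Put
\begin{equation*}
\Gamma(X)=\exp\Big(\sum_{n\ge2}(\Phi|X^{n-1}Y)\,\frac{X^n}{n}\Big).
\end{equation*}
Then the moulds $G$ and $\Gamma\cdot G^\sharp$ are both symmetral.
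\end{thm}

\begin{proof}
We begin with $G$. Put $D(u,w)=G(u\sh w)-G(u)G(w)$, and write $|u|$ for the sum
of the entries of $u$. Since $M$ is symmetral, \eqref{shuffle_product} and
\eqref{defG} give
\begin{equation*}
D(u,w)=\sum_{u=u'u'',\;w=w'w''}M(u')M(w')\,e^{\lambda(|u''|+|w''|)}D(u'',w'').
\end{equation*}
By induction on the total length we get $(1-e^{\lambda(|u|+|w|)})D(u,w)=0$. So
$D=0$.\\

Next we put $S=G^\sharp$ and construct an invariant linear form on $V$. The two
operators in \eqref{G} commute. They are triangular with respect to the length of
$c$, and their diagonal parts are $e^{\lambda Z_1}$ and $e^{\lambda Z_2}$. The
pair of eigenvalues $(1,1)$ occurs only once, namely on $\vac$. Projection to
this joint eigenspace gives a linear form $\ell$ with $\ell(\vac)=1$ which is
invariant under both operators. Put $\ell_1(s)=\ell(s\,\Phi^{1,2,3})$. Then
\begin{equation*}
\ell(sB^{12})=\ell(s),\qquad \ell_1(sB^1)=\ell_1(s),\qquad \ell_1(\vac)=1.
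\end{equation*}
Write $B=(Be^{-\lambda x})e^{\lambda x}$ and apply Lemma~\ref{lem:evaluation}.
The invariance of $\ell_1$ and of $\ell$ then becomes the recursion \eqref{defG}.
Therefore
\begin{equation}\label{ell_values}
\ell_1(e_j(c))=S(c),\qquad \ell(e'_j(c))=S(c)\qquad(0\le j\le r).
\end{equation}
In the same way, \eqref{pi_action} gives
$\ell_1(\pi(a,b))=S(a)\,\ell_1(\pi(\emptyset,b))$. The vector
$\pi(\emptyset,b)=e'_q(b)$ is fixed by $\Phi^{1,2,3}$, because $T_{12}$ and
$T_{23}$ commute on the span of the $\pi$'s and $\Phi$ has no linear terms. Hence
\begin{equation}\label{product}
S(a)S(b)=\ell_1(h(a,b))+\ell\big(h'(a,b)\,\Phi^{1,2,3}\big).
\end{equation}

By \eqref{ell_values}, both $\ell_1(h(a,b))$ and $\ell(d(a,b))$ are the sum of
$S$ over $\Sh''(a,b)$. Both $\ell(h'(a,b))$ and $\ell(d'(a,b))$ are the sum of
$S$ over $\Sh'(a,b)$. Now apply Corollary~\ref{cor:word} to the words of $\Phi$.
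A word ending with $X$ contributes zero to \eqref{product}, and a word ending
with $Y$ contributes a full shuffle sum. Thus
\begin{equation}\label{twisted}
S(a)S(b)=\sum_{i\le p,\;k\le q}m_{ik}\,S(a_{>i}\sh b_{>k}).
\end{equation}
Here $m_{00}=1$. For $(i,k)\ne(0,0)$, the number $m_{ik}$ is the sum of the
coefficients in $\Phi$ of the words which have $i$ letters $X$ and $k$ letters
$Y$, and which end with $Y$.\\

It remains to factor the commutative series $m(X,Y)=\sum m_{ik}X^iY^k$. Let
$X,Y,Z$ act on functions of three sequences $a,b,c$ by deleting the first letter
of $a,b,c$ respectively, with the value zero if that sequence is empty. On a
shuffle sum over $\Sh(a,b)$, deleting the first letter of the shuffle amounts to
applying $X+Y$. Computing $S(a)S(b)S(c)$ from \eqref{twisted} in two ways, we
find that the series
\begin{equation*}
m(X,Y)\,m(X+Y,Z)-m(Y,Z)\,m(X,Y+Z)
\end{equation*}
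annihilates the function $S(a\sh b\sh c)$. Such a series is zero. Indeed, take a
monomial of lowest degree in it, and evaluate on sequences whose lengths are its
exponents. Since $S(\emptyset)=1$, the result is the coefficient of that
monomial.

So $F=\log m$ satisfies $F(X,Y)+F(X+Y,Z)=F(Y,Z)+F(X,Y+Z)$. By the definition of
$m$, we have $F(X,0)=0$ and $\partial_YF(X,0)=(\log\Gamma)'(X)$. Differentiating
with respect to $Z$ at $Z=0$, we get
\begin{equation*}
\partial_YF(X,Y)=(\log\Gamma)'(X+Y)-(\log\Gamma)'(Y).
\end{equation*}
Hence $m(X,Y)=\Gamma(X+Y)/(\Gamma(X)\Gamma(Y))$.

Finally, apply $\Gamma(X)\Gamma(Y)$ to \eqref{twisted}. The left hand side
becomes $(\Gamma S)(a)\,(\Gamma S)(b)$. The right hand side becomes
$\Gamma(X+Y)\,S(a\sh b)=(\Gamma S)(a\sh b)$.
\end{proof}

We give two examples in the lowest depth. For single variables $a$ and $b$, the
theorem asserts that
\begin{equation*}
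G^\sharp(a)G^\sharp(b)=G^\sharp(a,b)+G^\sharp(b,a)+(\Phi|XY).
\end{equation*}
\begin{itemize}
\item For $\Phi=1$ and $B=e^{x+y}$, we have
$G^\sharp(c)=\prod_i\big(c_i(c_i-c_{i+1})\big)^{-1}$. The relation is the partial
fraction identity
\begin{equation*}
\frac1{a^2b^2}=\frac1{a(a-b)b^2}+\frac1{b(b-a)a^2}.
\end{equation*}

\item Let $\Phi=1+\frac{\mu^2}{24}[X,Y]+\cdots$ be a Drinfel'd associator. Put
$t=[y,x]$ and $\tilde y=-\frac{\ad x}{e^{\ad x}-1}(y)$. The elliptic associator
attached to $\Phi$ in \cite{CEE,E} has
$B=e^{\mu t/2}\,\Phi(-\tilde y-t,t)\,e^x\,\Phi(\tilde y,t)^{-1}$. With
$n(u)=1/(e^u-1)$, we find $G^\sharp(a)=-\frac\mu2n(a)$ and
\begin{equation*}
G^\sharp(a,b)=\frac{\mu^2}{8}n(a)\big(1+2n(b)\big)
+\frac{\mu^2}{24}\big(1+2n(a)\big)\big(n(a-b)-n(b)\big).
\end{equation*}
Using $n(u)+n(-u)=-1$ and $(n(a)-n(b))\,n(a-b)=-n(a)(1+n(b))$, one checks
directly that
$G^\sharp(a)G^\sharp(b)-G^\sharp(a,b)-G^\sharp(b,a)=\mu^2/24$. For $\mu=2\pi i$
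this constant is $-\zeta(2)$, which is lost on reduction modulo $2\pi i$.
\end{itemize}

\section{The reduction of the defining equations}\label{sec:one}

So far we have used only one of the five equations \eqref{five}. In this section
we show that nothing was lost in doing so.

\begin{thm}\label{thm:one}
Let $\alpha\in\fL$, and let $\psi$ be an arbitrary Lie series of order at least
$3$. The following are equivalent.
\begin{enumerate}
\item The pair $(\psi,\alpha)$ satisfies \eqref{E}.
\item We have $\psi\in\grt_1$, and $(\psi,\alpha,\beta)\in\grte$ for some
$\beta\in\fL$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem:pentagon}
The equation \eqref{E} implies the pentagon relation \eqref{pentagon}.
\end{lem}

\begin{proof}
Let $P\in\fp_4$ be the left hand side of \eqref{pentagon} minus the right hand
side. On $\ft_4$ consider the commuting derivations
\begin{equation*}
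\partial_1=\ad(x_1),\qquad \partial_2=\ad(x_1+x_2),\qquad
\partial_3=\ad(x_1+x_2+x_3)=-\ad(x_4).
\end{equation*}
Applying to \eqref{E'} the homomorphisms $\ft_3\to\ft_4$ of three partitions, we
obtain
\begin{align*}
\partial_1\partial_2\psi^{1,2,34}&=\partial_1\alpha^{12}-\partial_2\alpha^1,\\
\partial_2\partial_3\psi^{12,3,4}&=\partial_2\alpha^{123}-\partial_3\alpha^{12},\\
\partial_1\partial_3\psi^{1,23,4}&=\partial_1\alpha^{123}-\partial_3\alpha^1.
\end{align*}
Moreover $\partial_1\psi^{2,3,4}=0$ and $\partial_3\psi^{1,2,3}=0$. Hence the
image of $P$ in $\ft_4$ is killed by $\partial_1\partial_2\partial_3$.

The element $P$ vanishes when the first point is forgotten, so it is a Lie series
in $t_{12},t_{13},t_{14}$. It also vanishes when the fourth point is forgotten.
Since $t_{12}$ and $t_{13}$ are free in $\fp_3$, every word of this series
contains $t_{14}$.

Fix $j_1,\ldots,j_r\in\{2,3,4\}$. By Corollary~\ref{cor:free}, the products
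\begin{equation*}
\ad(x_1)^{k_1}(t_{1j_1})\cdots\ad(x_1)^{k_r}(t_{1j_r})
\end{equation*}
span a copy of $\bk[u_1,\ldots,u_r]$, in which this product corresponds to
$u_1^{k_1}\cdots u_r^{k_r}$. The copies for different $(j_1,\ldots,j_r)$ are
linearly independent. On such a copy $\partial_1,\partial_2,\partial_3$ are the
multiplications by
\begin{equation*}
\sum_iu_i,\qquad \sum_{j_i\ne2}u_i,\qquad \sum_{j_i=4}u_i .
\end{equation*}
If some $j_i$ equals $4$, all three are non-zero. Therefore every word has the
coefficient zero in $P$.
\end{proof}

\begin{lem}\label{lem:partner}
If $[x_1,\alpha^3]=[x_3,\alpha^1]$, then $(0,\alpha,\beta)\in\re$ for some
$\beta\in\fL$.
\end{lem}

\begin{proof}
We may assume that $\alpha$ is bihomogeneous. For $\alpha=x$ take $\beta=-y$, and
for $\alpha=y$ take $\beta=0$. Otherwise $\alpha$ has odd degree at least $3$ by
Lemma~\ref{lem:odd}. Let $r$ be its degree in $y$. By symmetry,
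$[x_i,\alpha^j]=[x_j,\alpha^i]$ for all $i,j$. We repeatedly use
Corollary~\ref{cor:free} in the following form: a homogeneous element of $\fn_i$
of degree at least $2$ which commutes with $x_i$ is zero.

The sum $\alpha^1+\alpha^2+\alpha^3$ lies in $\fn_1$, because $\alpha$ is odd.
Its bracket with $x_1$ is $[x_1+x_2+x_3,\alpha^1]=0$. Hence
\begin{equation}\label{sum_alpha}
\alpha^1+\alpha^2+\alpha^3=0.
\end{equation}
In particular $[\alpha^1+\alpha^2,t_{12}]=0$. Since $\alpha^1$ commutes with
$t_{23}$, it follows that
\begin{equation}\label{key}
[x_2,[\alpha^1,y_2]]=[[x_1,\alpha^2],y_2]-[\alpha^1,t_{12}]
=[x_1,[\alpha^2,y_2]].
\end{equation}

The ideal $\fn_2$ is free on $x_2,y_2,t_{12}$. Map it to $\fL$ by $x_2\mapsto x$,
$y_2\mapsto y$ and $t_{12}\mapsto y$. The left hand side of \eqref{key} goes into
$[x,\fL]$. The right hand side goes to $(r+1)[\alpha,y]$, because $\ad(x_1)$
kills $x_2$ and sends $y_2$ to $t_{12}$. So there exists $\beta\in\fL$, of the
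same odd degree as $\alpha$, such that
\begin{equation}\label{beta}
[\alpha,y]+[x,\beta]=0.
\end{equation}

The element $[\alpha^1,y_2]+[x_1,\beta^2]$ lies in $\fn_2$. By \eqref{key} and
\eqref{beta} it commutes with $x_2$, so it is zero. By symmetry and \eqref{beta},
we conclude that
\begin{equation}\label{mixed}
[\alpha^i,y_j]+[x_i,\beta^j]=0\qquad\text{for all }i,j.
\end{equation}
Summing over $j$ with $i=1$, we see that $\beta^1+\beta^2+\beta^3\in\fn_1$
commutes with $x_1$. Hence
\begin{equation}\label{sum_beta}
\beta^1+\beta^2+\beta^3=0.
\end{equation}

Finally, by \eqref{mixed} we have
\begin{align*}
[x_1,[\beta^1,y_3]]&=-[[\alpha^1,y_1],y_3]+[\beta^1,t_{13}],\\
[x_1,[y_1,\beta^3]]&=[[\alpha^1,y_3],y_1]+[\beta^3,t_{13}].
\end{align*}
The sum of the right hand sides vanishes, because $[y_1,y_3]=0$ and
$[\beta^1+\beta^3,t_{13}]=-[\beta^2,t_{13}]=0$. So the element
$[\beta^1,y_3]+[y_1,\beta^3]$ of $\fn_1$ is zero. Together with the hypothesis,
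\eqref{sum_alpha}, \eqref{mixed} and \eqref{sum_beta}, this gives all the
equations \eqref{five} for $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The second statement contains the first. Conversely, assume \eqref{E}. By
Lemma~\ref{lem:pentagon}, $\psi$ satisfies the pentagon relation. By Furusho's
theorem (\cite{F1}; see \cite{BD} for this linear form), a Lie series of order at
least $3$ which satisfies the pentagon relation also satisfies the antisymmetry
and hexagon relations. So $\psi\in\grt_1$.

Since $\grte\to\grt_1$ is surjective, we can choose
$(\psi,\alpha_0,\beta_0)\in\grte$. Then $\alpha-\alpha_0$ satisfies the
hypothesis of Lemma~\ref{lem:partner}, so $(0,\alpha-\alpha_0,\beta_1)\in\re$ for
some $\beta_1$. The sum of these two triples is the required element.
\end{proof}

\begin{thebibliography}{LMS}

\bibitem[BD]{BD} D. Bar-Natan and Z. Dancso, Pentagon and hexagon equations
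following Furusho, Proc. Amer. Math. Soc. 140 (2012), 1243--1250.

\bibitem[Be]{Bez} R. Bezrukavnikov, Koszul DG-algebras arising from configuration
spaces, Geom. Funct. Anal. 4 (1994), 119--135.

\bibitem[Br]{B} F. Brown, Zeta elements in depth 3 and the fundamental Lie
algebra of the infinitesimal Tate curve, Forum Math. Sigma 5 (2017), e1.

\bibitem[CEE]{CEE} D. Calaque, B. Enriquez and P. Etingof, Universal KZB
equations: the elliptic case, in: Algebra, arithmetic, and geometry, Vol.~I,
Progr. Math. 269, Birkh\"auser, 2009, 165--266.

\bibitem[DT]{DT} P. Deligne and T. Terasoma, Harmonic shuffle relation for
associators, preprint, 2005.

\bibitem[D]{D} V. G. Drinfel'd, On quasitriangular quasi-Hopf algebras and on a
group that is closely connected with
${\rm Gal}(\overline{\mathbf Q}/{\mathbf Q})$, Leningrad Math. J. 2 (1991),
829--860.

\bibitem[Ec]{Ec} J. \'Ecalle, The flexion structure and dimorphy: flexion units,
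singulators, generators, and the enumeration of multizeta irreducibles, in:
Asymptotics in dynamics, geometry and PDEs; generalized Borel summation, Vol.~II,
CRM Series 12, Ed. Norm., Pisa, 2011.

\bibitem[En]{E} B. Enriquez, Elliptic associators, Selecta Math. (N.S.) 20
(2014), 491--584.

\bibitem[F1]{F1} H. Furusho, Pentagon and hexagon equations, Ann. of Math. 171
(2010), 545--556.

\bibitem[F2]{F2} H. Furusho, Double shuffle relation for associators, Ann. of
Math. 174 (2011), 341--360.

\bibitem[FHK]{FHK} H. Furusho, M. Hirose and N. Komiyama, Associators in mould
theory, preprint, 2023.

\bibitem[H]{H} M. Hirose, Confluence relations, Hoffman basis over
${\mathbf Z}_{(2)}$, and the Deligne-Drinfeld conjecture, arXiv:2610.23719.

\bibitem[LMS]{LMS} P. Lochak, N. Matthes and L. Schneps, Elliptic multizetas and
the elliptic double shuffle relations, Int. Math. Res. Not. (2021), 695--753.

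\bibitem[NTU]{NTU} H. Nakamura, N. Takao and R. Ueno, Some stability properties
of Teichm\"uller modular function fields with pro-$l$ weight structures, Math.
Ann. 302 (1995), 197--213.

\bibitem[OU]{OU} S. Oi and K. Ueno, KZ equation on the moduli space
${\mathcal M}_{0,5}$ and the harmonic product of multiple polylogarithms,
arXiv:0910.0718.

\bibitem[O]{O} OpenAI, The Deligne-Drinfeld conjecture, preprint, 2026.

\bibitem[RS]{RS} \'E. Raphael and L. Schneps, On linearised and elliptic versions
of the Kashiwara-Vergne Lie algebra, arXiv:1706.08299.

\bibitem[S]{S} L. Schneps, Elliptic double shuffle, Grothendieck-Teichm\"uller
and mould theory, Ann. Math. Qu\'ebec 44 (2020), 261--289.

\bibitem[W]{W} T. Willwacher, The Deligne-Drinfeld conjecture after OpenAI,
arXiv:2610.15592.

\end{thebibliography}

\end{document}
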